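\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\begin{center}
{\LARGE\bf Smooth actions of $\Aut(F_n)$\\[3mm] near a fixed point}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The automorphism group of the free group $F_n$ acts on $G^n$, for any
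Lie group $G$, and fixes the identity. We call a germ of a smooth action
of $\Aut(F_n)$ on $(\R^{dn},0)$ standard if it has the same linear part
as these examples, with $d=\dim G$. We classify standard actions up to
smooth conjugacy when $n$ is large with respect to $d$. They correspond
bijectively to $d$-dimensional Lie algebras equipped with a compatible
left-symmetric product. In particular, every standard action is real
analytic in suitable coordinates and is determined by its 2-jet.
This is a smooth, nonlinear counterpart of the analytic linearization
theorem of G.~Cairns and \'E.~Ghys for $SL(n,\Z)$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Actions of $SL(n,\Z)$}

Suppose that a group acts on a manifold and fixes a point. The local
linearization problem asks whether the action is conjugate, near this
point, to its derivative. For compact groups the answer is positive by
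Bochner's theorem \cite{B}. For semisimple Lie algebras it is positive
in the analytic category and negative in the smooth one \cite{GS}.

Cairns and Ghys \cite{CG} studied the problem for $SL(n,\Z)$. They
proved that for $n\geq 3$ every real analytic action on $(\R^m,0)$ is
linearizable, and they gave a $C^\infty$ action of $SL(3,\Z)$ on
$(\R^8,0)$ which is not. Thus a smooth action need not be determined by
its Taylor series. The rigidity theorems for actions on tori, such as
those of Hurder \cite{H} and Katok and Lewis \cite{KL}, do produce
smooth conjugacies. However, they use an Anosov element acting on a
closed manifold, and do not apply to germs.

\subsection{Automorphisms of free groups}

We consider the same problem for the group $\Aut(F_n)$. Here the role of
the torus is played by $\Hom(F_n,G)=G^n$, where $G$ is a Lie group. For
compact $G$, the ergodic theory of these actions was developed by
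Goldman \cite{Go} and Gelander \cite{Ge}, and the question of rigidity
for actions of this kind was raised by Fisher \cite[Section 6.3]{F}.

The trivial homomorphism is a fixed point in $G^n$. Its tangent space is
$V^n=\Hom(F_n,V)$, where $V$ is the vector space underlying the Lie
algebra of $G$. We denote the linear action of $\alpha\in\Aut(F_n)$ on
$V^n$ by $\bar\alpha$. It factors through $GL(n,\Z)$ and remembers only
the dimension of $G$. So linearization fails already for analytic
actions, and the problem is to find all actions with a given linear
part.

\begin{definition}
Let $V$ be a real vector space of dimension $d\geq1$. A {\bf standard
action} is a homomorphism $\Phi$ from $\Aut(F_n)$ to the group of germs
of $C^\infty$ diffeomorphisms of $(V^n,0)$, such that
$D\Phi(\alpha)(0)=\bar\alpha$ for all $\alpha$.
\end{definition}

One might expect every standard action to come from a Lie group.
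It turns out that exactly one more piece of data is needed.

\begin{definition}\label{def-twist}
A {\bf twist} on a real Lie algebra $\g$ is a bilinear product
$u\cdot v$ on $\g$ such that\footnote{The third identity says that the
product is left-symmetric. Lie algebras with a twist are the post-Lie
algebras of \cite{V} which satisfy the first identity.}
\begin{description}
\item[(i)] $[u,v]\cdot w=0$;
\item[(ii)] $u\cdot[v,w]=[u\cdot v,w]+[v,u\cdot w]$;
\item[(iii)] $u\cdot(v\cdot w)-v\cdot(u\cdot w)=(u\cdot v-v\cdot u)\cdot w$.
\end{description}
\end{definition}

In Subsection \ref{sub-model} we associate with a Lie algebra and a twist
an explicit real analytic standard action, called the {\bf model action}.
For the zero twist it is the action on $G^n$ in exponential coordinates.
Put
\[
b=9^d+1,\qquad n_0(d)=3b(20b+14).
\]

\medskip
\noindent{\bf Theorem A} (see Theorem \ref{main}).
Let $n\geq n_0(d)$. Every standard action of $\Aut(F_n)$ on $(V^n,0)$ is
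smoothly conjugate to a model action. This gives a bijection between
smooth conjugacy classes of standard actions and isomorphism classes of
$d$-dimensional real Lie algebras with a twist. Two standard actions are
smoothly conjugate if and only if their 2-jets are conjugate.

\medskip
\noindent{\bf Theorem B.} Let $n\geq n_0(d)$, let $\Phi$ be a standard
action, and let $\g$ be its Lie algebra.
\begin{description}
\item[(i)] $\Phi$ is smoothly linearizable if and only if it factors
through $GL(n,\Z)$.
\item[(ii)] $\Phi$ factors through $\Out(F_n)$ if and only if
$[\g,[\g,\g]]=0$ and the twist is $u\cdot v=[u,v]/(2n-2)$.
\item[(iii)] $\Phi$ is faithful if and only if $\g$ is not solvable.
\end{description}

We assume no invariant measure or geometric structure, and no closeness
to a known action. We do not know of an earlier classification of this
kind for $\Aut(F_n)$. Other linear parts are not treated here. The value
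of $n_0(d)$ has not been optimized, but a bound growing with $d$ is
necessary (Remark \ref{necessary}).

\subsection{Recovering the group law}

The proof has an algebraic part and a dynamical part. In the first
(Section \ref{sec-law}) we work on the subspaces of $V^n$ where five
coordinates vanish. Differentiating the Nielsen moves with respect to
these coordinates gives vector fields on a bundle of frames. The
relations in $\Aut(F_n)$ force them to generate commuting copies of one
Lie algebra. This identifies the action with a model on these subspaces.

In the second part (Sections \ref{sec-euclid} and \ref{sec-conj}) we move
an arbitrary point towards these subspaces by a subtractive Euclidean
algorithm. Getting within distance $\e$ costs a distortion $\e^{-a}$,
where $a$ depends only on $d$. The error in the conjugacy equation
vanishes to an order which grows with $n$, so for large $n$ it can be
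removed by passing to a limit. Playing the order of vanishing against
the distortion is Sternberg's method for a single contraction \cite{St}.
In our case the sequence of group elements depends discontinuously on
the point. Both the independence of choices and the smoothness of the
limit come from running the algorithm on disjoint sets of coordinates.

\section{Basic notions}

\subsection{Nielsen moves and local groups}

For any group $G$, the group $\Aut(F_n)$ acts on $G^n=\Hom(F_n,G)$ by
$x\mapsto x\circ\alpha^{-1}$. We name automorphisms by their effect on
tuples. For $i\neq j$, the move $R_{ij}$ replaces $x_i$ by $x_ix_j$, and
$L_{ij}$ replaces it by $x_jx_i$. The inversion $\iota_i$ replaces $x_i$
by $x_i^{-1}$. Let $W$ be the finite group generated by the inversions
and the permutations. By Nielsen's theorem, $W$ and the $R_{ij}$ generate
$\Aut(F_n)$ (\cite[Section I.4]{LS}).

An identity in $\Aut(F_n)$ can be checked on tuples, by taking $G=F_n$.
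For distinct indices we have
\begin{equation}\label{rel}
\iota_jR_{ij}\iota_j=R_{ij}^{-1},\qquad
L_{ij}=\iota_i\iota_jR_{ij}\iota_j\iota_i,\qquad
R_{ij}R_{jl}R_{ij}^{-1}=R_{il}R_{jl}.
\end{equation}
Moves with disjoint sets of indices commute. Also, $R_{ij}$ commutes with
$R_{kj}$ and with $L_{il}$.

If $\g$ is a Lie algebra, the Baker--Campbell--Hausdorff product
$u*v=u+v+\frac12[u,v]+\cdots$ makes a neighbourhood of $0\in\g$ a local
group. Hence $\Aut(F_n)$ acts on $(\g^n,0)$ by analytic germs. We call
this the {\bf untwisted action} and write it as $x\mapsto\alpha x$. It
commutes with the diagonal action of $\Aut(\g)$, and
$\alpha x\equiv\bar\alpha x$ modulo $[\g,\g]^n$.

\subsection{A crossed homomorphism}

The following cocycle is known; see Morita \cite{M} and Satoh \cite{Sa}.
We give a construction which has the normalization we need.

\begin{lemma}\label{kappa}
There are integral linear forms $\kappa_\alpha(x_1,\dots,x_n)$,
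$\alpha\in\Aut(F_n)$, such that
\[
\kappa_{\alpha\beta}=\kappa_\alpha\circ\bar\beta+\kappa_\beta,\qquad
\kappa_{R_{ij}}=x_j,\qquad \kappa_w=0\quad(w\in W).
\]
\end{lemma}

\begin{proof}
Let $G$ be the group of maps $z\mapsto e^tz+c$ of the real line, and let
$\mu$ be the geometric mean of its left and right Haar measures. It is
invariant under inversion. The right translation by $(t,c)$ has Jacobian
$e^{\lambda t}$ with respect to $\mu$, for a constant $\lambda\neq0$. The
logarithm of the Jacobian of $\alpha$ on $(G^n,\mu^n)$ is a cocycle. It
vanishes on $W$ and equals $\lambda t_j$ for $R_{ij}$. Therefore, for
every $\alpha$, it is $\lambda$ times an integral linear form in
$t_1,\dots,t_n$. This form is $\kappa_\alpha$.
\end{proof}

By \eqref{rel}, the forms attached to $R_{ij}^{-1}$ and to $L_{ij}$ are
both $-x_j$.

\subsection{The model actions}\label{sub-model}

Let $\g$ be a Lie algebra with a twist, with underlying vector space $V$.
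Write $\omega(u)v=u\cdot v$, and consider the vector fields
\begin{equation}\label{Zfield}
Z^u(g)=\omega(gu)g,\qquad u\in V,
\end{equation}
on $GL(V)$. They satisfy $Z^u(gh)=Z^{hu}(g)h$, and
\begin{equation}\label{Zbracket}
[Z^u,Z^v](1)=\omega(u\cdot v-v\cdot u)-[\omega(u),\omega(v)].
\end{equation}
So condition (iii) of Definition \ref{def-twist} says that these fields
commute. For small $u$, let $\theta_u\in GL(V)$ be the image of $1$ under
the time one flow of $Z^u$. Then
$\theta_u=1+\omega(u)+O(|u|^2)$ and\footnote{Identity \eqref{theta} is a
local form of the axiom for the linear cycle sets of Rump \cite{R}.}
\begin{equation}\label{theta}
\theta_{u+v}=\theta_{\theta_vu}\,\theta_v .
\end{equation}
By (ii), each $\theta_u$ is an automorphism of $\g$. By (i), $\theta_u=1$
for $u\in[\g,\g]$. Together with \eqref{theta}, this shows that
$\theta_u$ depends only on $u$ modulo $[\g,\g]$.

\begin{proposition}
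The formula
\begin{equation}\label{model}
\rho(\alpha)x=\theta_{\kappa_\alpha(x)}(\alpha x),
\end{equation}
where $\theta$ acts on all coordinates, defines a real analytic standard
action. We call it the {\bf model action}.
\end{proposition}

\begin{proof}
Put $v=\kappa_\beta(x)$ and $u=\kappa_\alpha(\beta x)$. Then
\[
\rho(\alpha)\rho(\beta)x=\theta_{\theta_vu}\theta_v(\alpha\beta x)
=\theta_{u+v}(\alpha\beta x).
\]
By Lemma \ref{kappa}, $u+v\equiv\kappa_{\alpha\beta}(x)$ modulo
$[\g,\g]$, so $\rho$ is a homomorphism. The linear part of $\rho(\alpha)$
is $\bar\alpha$ because $\theta_0=1$.
\end{proof}

\begin{example}
A perfect Lie algebra has only the zero twist. For $d=1$ there are two
twists up to isomorphism, $u\cdot v=0$ and $u\cdot v=uv$. The second one
has $\theta_u=(1-u)^{-1}$, and gives the projective action
$\rho(\alpha)x=\bar\alpha x/(1-\kappa_\alpha(x))$.
\end{example}

\section{Normal forms of standard actions}

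\subsection{The main theorem and its consequences}

\begin{theorem}\label{main}
If $n\geq n_0(d)$, every standard action of $\Aut(F_n)$ on $(V^n,0)$ is
smoothly conjugate to the model action of some Lie bracket and twist
on $V$.
\end{theorem}

Let us first deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem A]
The quadratic part of $\rho(R_{ij})$ has components
\[
\tfrac12[x_i,x_j]+x_j\cdot(x_i+x_j)\ \text{ in position }i,\qquad
x_j\cdot x_k\ \text{ in position }k\neq i.
\]
It determines the bracket and the twist. Suppose that a 2-jet $h$
conjugates the 2-jets of two models. It commutes with $W$, which contains
$-1$, so its quadratic part is zero. Its linear part commutes with
$GL(n,\Z)$, so it is the diagonal action of some $\ell\in GL(V)$. By the
formula above, $\ell$ identifies the brackets and the twists. Conversely,
such an $\ell$ conjugates the models. Now apply Theorem \ref{main}.
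\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume that $\Phi=\rho$ is a model.

(i) A linearizable action factors through $GL(n,\Z)$. For the converse,
consider $C_{ij}=L_{ij}R_{ij}^{-1}$, which conjugates $x_i$ by $x_j$ and
has trivial image in $GL(n,\Z)$. Its form $\kappa$ is $-2x_j$. The
quadratic part of $\rho(C_{ij})$ is $[x_j,x_i]-2x_j\cdot x_i$ in position
$i$, and $-2x_j\cdot x_k$ in position $k\neq i$. If it vanishes, so do
the bracket and the twist, and $\rho$ is linear.

(ii) The inner automorphisms are generated by the products
$\prod_{i\neq j}C_{ij}$. These act by
$x\mapsto\theta_{-(2n-2)x_j}e^{\ad x_j}x$. If they act trivially, then
$(2n-2)\omega=\ad$, and Definition \ref{def-twist} (i) gives
$[\g,[\g,\g]]=0$. Conversely, under these two conditions
$\theta_u=1+\omega(u)$ and $e^{\ad u}=1+\ad u$, so the inner
automorphisms act trivially.

(iii) If $\g$ is not solvable, it has a nonzero semisimple subalgebra
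$\mathfrak s\subset[\g,\g]$, and $\rho$ restricts to the untwisted action
on $\mathfrak s^n$. Almost every $n$-tuple in a connected non-solvable
Lie group freely generates a free group \cite{E}, so this action is
faithful. If $\g$ is solvable, take a word $w\neq1$ in a sufficiently
deep term of the derived series of $F_2$. The automorphism
$x_1\mapsto x_1w(x_2,x_3)$ has $\kappa=0$ and acts trivially.
\end{proof}

\subsection{Coordinate subspaces}

For $I\subset\{1,\dots,n\}$, let $V^I\subset V^n$ be the subspace where
the coordinates outside $I$ vanish. Theorem \ref{main} is the combination
of the next two propositions.

\begin{proposition}\label{prop-law}
Let $\Phi$ be a standard action, $n\geq7$. There is a model action $\rho$
such that, after a smooth change of coordinates,
\begin{equation}\label{agree}
\begin{aligned}
&\Phi(w)=\rho(w)&&\text{for }w\in W,\\
&\Phi(R_{ij})=\rho(R_{ij})\text{ on }V^I&&\text{whenever }
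i,j\in I,\ |I|\leq n-5.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proposition}\label{prop-conj}
Let $n\geq n_0(d)$. If a standard action $\Phi$ and a model $\rho$
satisfy \eqref{agree}, they are smoothly conjugate.
\end{proposition}

\section{The group law on coordinate subspaces}\label{sec-law}

In this section we prove Proposition \ref{prop-law}. We write $\alpha$
for $\Phi(\alpha)$, and all statements concern germs. The vector with $v$
in position $k$ and zeros elsewhere is denoted by $v_{(k)}$.

By Bochner's theorem we may assume that $W$ acts linearly. If a move does
not involve the index $k$, it commutes with $\iota_k$. Hence its $k$-th
component is odd in $x_k$, and its other components are even in $x_k$. We
refer to this as {\bf parity}. In particular, a move preserves $V^I$
whenever $I$ contains its indices.

\subsection{Subspaces fixed by a Nielsen move}

\begin{lemma}\label{fixed}
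If $j\notin I$ and $|I|\leq n-3$, then $R_{ij}$ and $L_{ij}$ fix $V^I$
pointwise, for all $i\neq j$.
\end{lemma}

\begin{proof}
By \eqref{rel}, it is enough to treat $R_{ij}$.

{\bf Step 1:} Suppose that $i\notin I$. We use the rescaling argument of
Thurston \cite{T} and Stowe \cite{Sto}. Choose a triple $J=\{i,j,k\}$
disjoint from $I$, and let $\Gamma$ be generated by the moves $R$ and the
inversions with indices in $J$. Suppose that there are points
$x^\nu\to0$ of $V^I$ not fixed by all these generators. Let
$\delta_\nu>0$ be the largest displacement of $x^\nu$ by a generator.
Along a subsequence, the limits
\[
c(\alpha)=\lim_\nu\,(\alpha(x^\nu)-x^\nu)/\delta_\nu
\]
exist for the generators. They then exist for all $\alpha\in\Gamma$, and
$c(\alpha\beta)=c(\alpha)+\bar\alpha c(\beta)$. The cocycle $c$ is
nonzero and vanishes on the inversions.

Since $R_{ij}$ and $R_{kj}$ commute,
\[
(\bar R_{ij}-1)c(R_{kj})=(\bar R_{kj}-1)c(R_{ij}).
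\]
The two sides are supported in the positions $i$ and $k$ respectively, so
both vanish. This means that $c(R_{ij})_j=0$. Hence $c(R_{ij})$ is fixed
by $\iota_j$ and $\bar R_{ij}$, and the first relation in \eqref{rel}
gives $c(R_{ij})=-c(R_{ij})$. The same holds for every ordered pair in
$J$. So $c=0$, a contradiction.

{\bf Step 2:} Suppose that $i\in I$, and choose $k\notin I\cup\{j\}$. By
Step 1, $R_{kj}$ fixes $V^I$ pointwise. It commutes with $R_{ij}$, so it
also fixes $R_{ij}(V^I)\subset V^{I\cup\{j\}}$ pointwise. The $k$-th
component of $R_{kj}$ restricts to a submersion $V^{I\cup\{j\}}\to V$. It
vanishes on $V^I$, so its zero set is exactly $V^I$. Therefore $R_{ij}$
preserves $V^I$. As $\iota_j$ is trivial on $V^I$, the restriction of
$R_{ij}$ is equal to its inverse. It is tangent to the identity, so it is
the identity by Bochner's theorem.
\end{proof}

\subsection{Vector fields on the bundle of frames}

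Fix a nonempty $I$ with $|I|\leq n-5$, and call the indices outside $I$
{\bf spare}. Put $P=V^I\times GL(V)$ and $p_0=(0,1)$. The group $GL(V)$
acts on $P$ on the right.

Let $\beta$ be $R_{il}$ or $L_{il}$, where $l$ is spare and $i$ may or
may not be. Choose a spare index $f\neq i,l$, and apply $\beta$ to
$x+s\,v_{(l)}+r\,u_{(f)}$, where $x\in V^I$ and $s,r\in\R$. By Lemma
\ref{fixed} and parity, modulo $s^2$ and $r^2$ the $V^I$-component and
the $f$-th component of the result have the form
\[
x+s\,a(x,v),\qquad r\bigl(u+s\,c(x,v)u\bigr).
\]
Here $a(x,v)\in V^I$ and $c(x,v)\in\operatorname{End}(V)$ are linear in
$v$. Define vector fields on $P$ by
\[
A^v_\beta(x,g)=\bigl(a(x,gv),\ c(x,gv)g\bigr),\qquad v\in V.
\]
They do not depend on the names of the spare indices, because these can
be permuted. They satisfy
\begin{equation}\label{equiv}
A^v_\beta(ph)=A_\beta^{hv}(p)\,h,\qquad h\in GL(V).
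\end{equation}
For $i\in I$, denote the fields of $R_{il}$ and $L_{il}$ by $A_i^v$ and
$B_i^v$. For spare $m$, denote the field of $R_{ml}$ by $Z^v$.

A move $\alpha$ with indices in $I$ lifts to $P$ by
$\hat\alpha(x,g)=(\alpha(x),N_\alpha(x)g)$. Here $N_\alpha(x)$ is the
derivative at $x$ of the $f$-th component of $\alpha$ with respect to
$x_f$, for any spare $f$. This lift fixes $p_0$.

\begin{lemma}\label{fields}
For all $v,w\in V$ the following holds.
\begin{description}
\item[(i)] $Z^v$ commutes with $Z^w$, $A_i^w$ and $B_i^w$. Moreover,
$[A_i^v,B_k^w]=0$ for all $i,k\in I$, and $[A_i^v,A_k^w]=0$ for
$i\neq k$.
\item[(ii)] $\hat\iota_i$ takes $A_i^v$ to $-B_i^v$. It preserves $Z^v$,
and $A_k^v$ for $k\neq i$.
\item[(iii)] For $i,j\in I$, the map $\hat R_{ij}$ takes $A_j^v$ to
$A_i^v+A_j^v$. It preserves $Z^v$, $B_i^v$, and $A_k^v$ for $k\neq i,j$.
\end{description}
\end{lemma}

\begin{proof}
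(i) Each of these pairs comes from two commuting moves $\beta,\beta'$
which have no spare index in common. Let $l,l'$ be their second indices.
They use at most four spare indices, so a fifth one $f$ is available.
For $p=(x,g)$, consider the point
\[
x+s\,(gv)_{(l)}+t\,(gw)_{(l')}+r\,(gu)_{(f)},
\]
and compute modulo $s^2,t^2,r^2$. Put $(x',g')=p+sA_\beta^v(p)$. By
parity, the image of this point under $\beta$ has $V^I$-component $x'$,
$l'$-th component $t\,g'w$ and $f$-th component $r\,g'u$. Its components
at the spare indices of $\beta$ are $O(s)$, and all the others vanish.

Now apply $\beta'$. By parity again, the $O(s)$ components do not affect
the $V^I$-component or the $f$-th component. These become $x''$ and
$r\,g''u$, where $(x'',g'')=(x',g')+tA^w_{\beta'}(x',g')$. The
coefficient of $st$ in $(x'',g'')$ is the derivative of $A^w_{\beta'}$
along $A^v_\beta$. Since $\beta\beta'=\beta'\beta$, we get
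$[A^v_\beta,A^w_{\beta'}]=0$.

(ii), (iii) Suppose that $\alpha$ has its indices in $I$ and
$\alpha\beta=\beta'\alpha$. Applying both sides to
$x+s\,(gv)_{(l)}+r\,(gu)_{(f)}$, we see that $\hat\alpha$ takes
$A^v_\beta$ to $A^v_{\beta'}$. Conjugation by $\iota_l$ replaces $v$ by
$-v$. So the assertions follow from \eqref{rel} and the commutation
relations, once we know that the field of the product $R_{il}R_{jl}$ is
$A_i^v+A_j^v$.

For this we need $R_{jl}$ to preserve the $l$-th component to first order
along $V^I$. Its derivative at $x\in V^I$ induces an automorphism of
$V^{I\cup\{l\}}/V^I$. By the first relation in \eqref{rel}, this
automorphism has square $1$. It is the identity for $x=0$, hence for all
small $x$.
\end{proof}

\subsection{Integration of the vector fields}

\begin{proof}[Proof of Proposition \ref{prop-law}]
{\bf Step 1: the bracket.} Put
\[
X_i^v=A_i^v-Z^v,\qquad Y_i^v=B_i^v+Z^v=-(\hat\iota_i)_*X_i^v.
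\]
By Lemma \ref{fields}, every $X$ commutes with every $Y$, the fields
$X_i,X_k$ commute for $i\neq k$, and $Z$ commutes with all of them.

Let $\omega(v)=c(0,v)$ for the move $R_{il}$. By the symmetry under
permutations, it is the same for all $i$, spare or not, and for all $I$.
Thus $A_i^v(p_0)=(v_{(i)},\omega(v))$. The field $Z^v$ is tangent to the
fibre over $0$, where it is given by \eqref{Zfield}. Consequently
\[
X_i^v(p_0)=Y_i^v(p_0)=(v_{(i)},0).
\]
The bracket $[X_i^v,X_i^w]$ is invariant under $\hat\iota_k$ for
$k\in I\setminus\{i\}$. So its value at $p_0$ has the form
$([v,w]_{(i)},\gamma)$, which defines a skew product $[v,w]$ on $V$. This
product is independent of $i$ and $I$, because our fields are compatible
with permutations and with restriction to smaller $I$.

Applying $\hat\iota_i$ gives $[Y_i^v,Y_i^w](p_0)=(-[v,w]_{(i)},\gamma)$.
The fields $X_i^v-Y_i^v$ and $X_i^w-Y_i^w$ vanish at $p_0$. Hence so does
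their bracket, which is $[X_i^v,X_i^w]+[Y_i^v,Y_i^w]$. Therefore
$\gamma=0$, that is,
\begin{equation}\label{XX}
[X_i^v,X_i^w](p_0)=X_i^{[v,w]}(p_0).
\end{equation}

{\bf Step 2: the local group.} Let $\mathcal D$ be the distribution
spanned by all the $X_i^v$. It is preserved by the flows of the $Y_k^w$
and, by \eqref{equiv}, by $GL(V)$. Together these move $p_0$ to any
nearby point. The Frobenius tensor of $\mathcal D$ vanishes at $p_0$ by
\eqref{XX}, so $\mathcal D$ is integrable. Let $\Sigma$ be its leaf
through $p_0$.

Each $Y_k^w$ descends to the local leaf space and is tangent to $\Sigma$
at $p_0$. It is therefore tangent to $\Sigma$ everywhere. So the $X$'s
and the $Y$'s give two mutually commuting frames on $\Sigma$. It follows
that the structure functions of the first frame are constant, and
\eqref{XX} holds on all of $\Sigma$. In particular $\g=(V,[\,,\,])$ is a
Lie algebra.

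By Lie's theorem, $\Sigma$ is the local group of $\g^I$ with unit $p_0$,
and the $X$'s are its left-invariant fields. The $Y$'s commute with them,
so they are the right-invariant fields. The exponential chart is
\[
\sigma(x)=\prod_{k\in I}\exp(X_k^{x_k})\,p_0,\qquad x\in V^I.
\]
In this formula any $X_k$ may be replaced by $Y_k$.

{\bf Step 3: the twist.} We check that $u\cdot v=\omega(u)v$ is a twist.
Condition (iii) follows from \eqref{Zbracket}, since the fields $Z^u$
commute. Define $\theta_u$ as in Subsection \ref{sub-model}, so that
$\exp(Z^u)p_0=p_0\theta_u$. As $Z^u$ commutes with the $X$'s, identity
\eqref{XX} also holds at $p_0\theta_u$. By \eqref{equiv}, this means that
$[\theta_uv,\theta_uw]=\theta_u[v,w]$. Differentiating in $u$ gives (ii).

For (i), take $I$ containing two indices $i,j$. By Lemma \ref{fields},
\begin{equation}\label{push}
(\hat R_{ij})_*X_j^v=X_i^v+X_j^v+Z^v.
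\end{equation}
Hence $\hat R_{ij}$ takes $[X_j^v,X_j^w]$ to
$[X_i^v,X_i^w]+[X_j^v,X_j^w]$. Evaluate this at $p_0$, and compare with
\eqref{push} for the vector $[v,w]$. We obtain $Z^{[v,w]}(p_0)=0$, which
is (i). Let $\rho$ be the resulting model.

{\bf Step 4: the action on $V^I$.} The map $\hat R_{ij}$ preserves
$Y_i^v$, and $X_k^v$ for $k\neq i,j$. Write $\sigma(x)$ with $Y_i$ in
place of $X_i$, and use \eqref{push}. This gives
\[
\hat R_{ij}\,\sigma(x)=\exp(Z^{x_j})\,\sigma(x'),
\]
where $x'$ is obtained from $x$ by replacing $x_i$ with $x_i*x_j$. By
\eqref{equiv},
\[
\exp(Z^u)\,\sigma(x')=\prod_k\exp(X_k^{x'_k})(p_0\theta_u)
=\sigma(\theta_ux')\,\theta_u.
\]
Let $\psi_I$ be the composition of $\sigma$ with the projection
$P\to V^I$. It is tangent to the identity, and we have shown that
\[
\Phi(R_{ij})\circ\psi_I=\psi_I\circ\rho(R_{ij})\quad\text{on }V^I.
\]
By Lemma \ref{fields} (ii), $\psi_I$ commutes with the inversions. The
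family of maps $\psi_I$ is equivariant under permutations, and
$\psi_I=\psi_J$ on $V^J$ for $J\subset I$.

{\bf Step 5: extension to $V^n$.} Let $x_J$ be the projection of $x$ to
$V^J$, and put $\psi_\varnothing=0$. Define
\[
\psi(x)=\sum_{|I|\leq n-5}\ \sum_{J\subset I}(-1)^{|I\setminus J|}\,
\psi_J(x_J).
\]
Let $x\in V^{I_0}$ with $|I_0|\leq n-5$. The inner sum vanishes unless
$I\subset I_0$, and the remaining terms add up to $\psi_{I_0}(x)$. In
particular, $\psi$ is tangent to the identity. It commutes with $W$, and
$\psi^{-1}\Phi\psi$ satisfies \eqref{agree}.
\end{proof}

\section{The Euclidean algorithm in a local group}\label{sec-euclid}

This section concerns only the model $\rho$. Recall that $b=9^d+1$,
and set
\[
a=10b+2,\qquad p=a+2,\qquad K=2p+6,
\]
so that $n_0(d)=3Kb$. Fix a Euclidean norm $|\cdot|$ on $V$, and put
$|x|=\max_i|x_i|$ on $V^n$. We consider points with $|x|\leq\delta$,
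where $\delta$ is small. The letter $C$ denotes constants which may
depend on $n$ and on the actions, but not on $\delta$, on $x$, or on the
sequences of moves.

\subsection{Reductions and chains}

Call a Euclidean norm $\|\cdot\|$ on $V$ {\bf admissible} if
$\frac12|v|\leq\|v\|\leq2|v|$. Among any $b$ unit vectors, two are at
distance at most $\frac14$. Indeed, a ball of radius $\frac98$ cannot
contain $b$ disjoint balls of radius $\frac18$.

If $\|u\|\geq\|v\|>0$ and the directions of $u$ and $v$ are at distance
at most $\frac14$, then $\|u-v\|\leq\|u\|-\frac34\|v\|$. Since
$u*(-v)=u-v+O(\|u\|\|v\|)$, for small $u$ we get
\begin{equation}\label{decrease}
\|u*(-v)\|\leq\|u\|-\tfrac12\|v\|.
\end{equation}

\begin{definition}
A {\bf system} is a family of $K$ disjoint sets of $b$ indices, called
{\bf blocks}. Fix a system and an admissible norm. A {\bf reduction} of
$x$ is an infinite sequence of moves, chosen in stages $j=0,1,2,\dots$ by
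following the untwisted action on $x$. The moves of stage $j$ are said to
have {\bf scale} $\e=2^{1-j}\delta$.

Each stage begins with one identity move. Then, as long as some block has
all its coordinates of norm at least $\e$, we choose $i\neq k$ in this
block with $\|x_i\|\geq\|x_k\|$ and with directions at distance at most
$\frac14$, and we apply $R_{ik}^{-1}$. We call $x_k$ the {\bf multiplier}
of this move.
\end{definition}

By \eqref{decrease}, the norms of the coordinates never increase, and the
sum of the norms of all multipliers is at most $C\delta$. So each stage is
finite, and there are at most $C/\e$ moves of scale at least $\e$. During
the stage of scale $\e$, every block has a coordinate of norm at most
$2\e$. A reduction depends only on the coordinates belonging to the
system.

\begin{definition}
A {\bf chain} for $x$ is a finite sequence $s_1,\dots,s_N$ which is
either an initial segment of a reduction of $x$, or a shuffle of initial
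segments of two reductions of $x$ on disjoint systems.\footnote{The two
reductions may use different admissible norms.} We denote by $\e_t$ the
smallest scale among $s_1,\dots,s_t$, with $\e_0=2\delta$, and put
\[
x^t=\rho(s_t)\cdots\rho(s_1)x.
\]
\end{definition}

By \eqref{theta}, for small $z\in V$ and $\xi\in V^n$ we have
\begin{equation}\label{step}
\rho(R_{ik}^{\pm1})(\theta_z\xi)=\theta_{z\pm\xi_k}(R_{ik}^{\pm1}\xi).
\end{equation}
Hence $x^t=\theta_{z_t}(s_t\cdots s_1x)$, where $-z_t$ is the sum of the
multipliers used so far. As $|z_t|\leq C\delta$, all these points are
defined and satisfy $|x^t|\leq C\delta$. The properties of reductions
give the following.

\begin{lemma}\label{chain}
For every chain and every $t$, one of the systems of the chain has in
each block an index $i$ with $|x_i^t|\leq C\e_t$. There are at most
$C/\e$ values of $t$ with $\e_t\geq\e$. Consequently,
\begin{equation}\label{sum}
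\sum_{\tau\geq t}\e_\tau^q\leq C\e_t^{q-1}\qquad(q\geq2).
\end{equation}
\end{lemma}

\subsection{Distortion along a chain}

A chain may contain about $1/\e$ moves of scale at least $\e$.
Nevertheless, its derivative is only polynomially large, with an exponent
independent of $n$.

\begin{lemma}\label{distortion}
For $t\leq\tau$, let $D_{t,\tau}$ be the derivative of
$\rho(s_{t+1}^{-1})\cdots\rho(s_\tau^{-1})$ at $x^\tau$. Then
$\|D_{t,\tau}\|\leq C\e_\tau^{-a}$.
\end{lemma}

\begin{proof}
{\bf Step 1:} Put $\e=\e_\tau$. First consider the untwisted action. Here
different blocks do not interact, so we fix one block. At a point $y$ of
the orbit, give the $i$-th coordinate the weight $w_i=\|y_i\|+\e$, and
measure a tangent vector $\xi$ by $\max_i\|\xi_i\|/w_i$.

Consider a move $R_{ik}^{-1}$ with multiplier $v$, which changes the
weight $w_i$ to $w_i'$. Since $\|v\|\geq\e$, we have $w_k\leq2\|v\|$. By
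\eqref{decrease}, $\|v\|\leq2(w_i-w_i')$. The inverse move is
$(u,v)\mapsto(u*v,v)$. The derivative of $u*v$ in $u$ is $1+O(\|v\|)$,
and its derivative in $v$ has norm at most $2$. So, for small $\delta$, a
vector of weighted norm $1$ is taken to a vector whose $i$-th component
has norm at most
\[
w_i'+5\|v\|\ \leq\ w_i+10(w_i-w_i')\ \leq\ w_i\,(w_i/w_i')^{10}.
\]
Thus the weighted norm grows by a factor at most $(w_i/w_i')^{10}$.

The product of these factors telescopes. There are $b$ weights, all
between $\e$ and $1$, so the product is at most $\e^{-10b}$. Passing back
to the ordinary norm, every backward composition of untwisted moves
between times $\tau$ and $t$ has derivative at most $C\e^{-10b-1}$.

{\bf Step 2:} By \eqref{step}, the map in the statement is
$\xi\mapsto\theta_{z(\xi)}\gamma(\xi)$. Here $\gamma$ is the untwisted
composition, and $z(\xi)$ is the sum of the multipliers along the
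untwisted orbit of $\xi$. For $\xi=x^\tau$, this orbit is the image of
the orbit of Step 1 under the automorphism $\theta_{z_\tau}$, which is
close to $1$. Hence $D\gamma$, and the derivative of each multiplier,
have norm at most $C\e^{-10b-1}$. There are at most $C/\e$ multipliers,
and the lemma follows.
\end{proof}

\section{Construction of the conjugacy}\label{sec-conj}

We now prove Proposition \ref{prop-conj}. Choose representatives of the
germs $\Phi(R_{ij})$ on a ball where \eqref{agree} holds, as well as the
finitely many commutation relations between generators with disjoint
indices. For small $\delta$, all points below lie well inside this ball.

\subsection{Shadowing}

\begin{lemma}\label{error}
Let $E=\Phi(R_{ik})-\rho(R_{ik})$, and let $S$ be a set of $K-1$ indices
different from $i,k$. If $|x_m|\leq C\e$ for all $m\in S$, then $E(x)$
and $DE(x)$ are $O(\e^{2p})$. The same is true for their derivatives of
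any order with respect to the coordinates outside $S$.
\end{lemma}

\begin{proof}
By \eqref{agree}, $E$ vanishes as soon as five of the coordinates in $S$
vanish. A partial derivative of $E$ with at most $K-6=2p$
differentiations in these coordinates leaves five of them untouched.
So it vanishes on $\{x_S=0\}$. Now apply Taylor's formula.
\end{proof}

\begin{definition}
A {\bf shadow} of a chain $s_1,\dots,s_N$ for $x$ is a sequence
$y^0,\dots,y^N$ with $y^{t-1}=\Phi(s_t^{-1})y^t$ and
$|y^t-x^t|\leq\e_t^p$ for all $t$.
\end{definition}

\begin{lemma}\label{shadow}
Let $\delta$ be small enough.
\begin{description}
\item[(i)] Every chain has a shadow with $y^N=x^N$. It satisfies
$|y^t-x^t|\leq C\e_t^{p+1}$.
\item[(ii)] The initial points of any two shadows of a chain are at
distance at most $C\e_N^2$.
\end{description}
\end{lemma}

\begin{proof}
Put $\xi^t=y^t-x^t$, and write the recursion as
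$\xi^{t-1}=D_{t-1,t}\,\xi^t+q_t(\xi^t)$. For an identity move, $q_t=0$.
For $s_t=R_{ik}^{-1}$ we have $q_t(0)=E(x^t)$ and $Dq_t(0)=DE(x^t)$, and
the second derivative of $q_t$ is bounded. The indices $i,k$ lie in a
single block, so Lemmas \ref{chain} and \ref{error} apply. On the ball
$|\xi|\leq\e_t^p$ they give
\begin{equation}\label{q}
|q_t(\xi)|\leq C\e_t^{2p},\qquad \|Dq_t(\xi)\|\leq C\e_t^p.
\end{equation}
Solving the recursion, we have
\begin{equation}\label{duhamel}
\xi^t=D_{t,N}\,\xi^N+\sum_{\tau=t+1}^N D_{t,\tau-1}\,q_\tau(\xi^\tau).
\end{equation}

(i) Start with $\xi^N=0$, and suppose that $|\xi^\tau|\leq\e_\tau^p$ for
all $\tau>t$. By Lemma \ref{distortion}, \eqref{q} and \eqref{sum},
\[
|\xi^t|\leq C\sum_{\tau>t}\e_\tau^{2p-a}
=C\sum_{\tau>t}\e_\tau^{p+2}\leq C\e_t^{p+1}.
\]
For small $\delta$ this is at most $\e_t^p$, and the induction continues.

(ii) Let $M$ be the maximum over $t$ of the distance between the two
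shadows. Subtracting the identities \eqref{duhamel}, we get
\[
M\leq C\e_N^{p-a}+CM\sum_\tau\e_\tau^{p-a}\leq C\e_N^2+C\delta M.
\]
For small $\delta$ this gives $M\leq C\e_N^2$.
\end{proof}

\subsection{The limit map}

Call the point $y^0$ of Lemma \ref{shadow} (i) the {\bf value} of the
chain. A shadow restricts to a shadow of any initial segment. So
extending a chain of length $N$ changes its value by at most $C\e_N^2$.
It follows that the values of the initial segments of a reduction of $x$
converge.

\begin{proposition}\label{limit}
The limit $H(x)$ does not depend on the reduction, on its system or on
its norm. Near $0$ we have $H\circ\rho(s)=\Phi(s)\circ H$ whenever $s$ is
a move $R_{ij}$, an inversion or a transposition.
\end{proposition}

\begin{proof}
{\bf Step 1:} Since $n\geq3Kb$, for any two systems there is a third one
disjoint from both. So it suffices to compare two reductions on disjoint
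systems. Let $U$ and $U'$ be their initial segments up to the end of
stage $j$.

One passes from the chain $UU'$ to the chain $U'U$ by exchanging adjacent
moves with disjoint indices. Every intermediate sequence is a chain, so
its shadow stays in the ball where these moves commute. An exchange
therefore changes neither $x^N$ nor the value. The common value of $UU'$
and $U'U$ is within $C4^{-j}$ of the values of both $U$ and $U'$. Letting
$j\to\infty$, we see that the limits agree.

{\bf Step 2:} Choose a system avoiding the indices of $s$, and a
reduction of $x$ on it for the norm $|\cdot|$. The coordinates of
$\rho(s)x$ in this system are obtained from those of $x$ by an
automorphism $\theta$ of $\g$ close to $1$. So the same moves form a
reduction of $\rho(s)x$, for the admissible norm $|\theta^{-1}v|$. The
corresponding orbit is $\rho(s)x^t$, because $s$ commutes with these
moves.

Let $y^t$ be the shadow given by Lemma \ref{shadow} (i) for $x$ and the
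segment of length $N$. The sequence $\Phi(s)y^t$ satisfies the same
recursion. By \eqref{agree} and Lemma \ref{error},
\[
|\Phi(s)y^t-\rho(s)x^t|\leq C\e_t^{p+1}+C\e_t^{2p}\leq\e_t^p.
\]
Hence it is a shadow for $\rho(s)x$. Apply Lemma \ref{shadow} (ii) and
let $N\to\infty$.
\end{proof}

\subsection{Smoothness}

\begin{proposition}\label{smooth}
The map $H$ is $C^\infty$ near $0$, and $DH(0)=1$.
\end{proposition}

\begin{proof}
{\bf Step 1:} We show that $H$ is smooth in each coordinate $x_j$, with
bounds independent of the other coordinates. Fix those coordinates,
choose a system avoiding $j$, and choose a reduction on it. The same
reduction serves for all $x_j$ in the ball $B=\{|x_j|\leq\delta\}$. Take
a segment of length $N$, and regard all the quantities in the proof of
Lemma \ref{shadow} (i) as functions on $B$. Let $\|\cdot\|_r$ be the norm
of $C^r(B)$. From now on $\delta$ is fixed, and constants may depend
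on it.

In the model, these moves act linearly on $x_j$, and $x_j$ does not
influence the other coordinates. Hence $x^t$ and $D_{t,\tau}$ are affine
functions of $x_j$. By Lemma \ref{distortion},
$\|D_{t,\tau}\|_r\leq C_r\e_\tau^{-a}$. By Lemma \ref{error}, the norms
$\|E(x^t)\|_r$ and $\|DE(x^t)\|_r$ are at most $C_r\e_t^{2p}$. We also
have
\[
q_t(\xi)=E(x^t)+DE(x^t)\xi+
\int_0^1(1-\lambda)\,D^2\Phi(s_t^{-1})(x^t+\lambda\xi)(\xi,\xi)\,d\lambda .
\]
Therefore $\|q_t(\xi)\|_r\leq C_r\e_t^{2p}$ whenever
$\|\xi\|_r\leq\e_t^p$.

The induction in Lemma \ref{shadow} (i) now works in $C^r(B)$, as long as
$\e_t$ is below some constant $c_r>0$. Let $t_r$ be the first time with
$\e_{t_r}\leq c_r$. For $N\geq t_r$ we obtain $\|\xi^{t_r}\|_r\leq1$. By
Lemma \ref{chain}, $t_r$ is bounded in terms of $r$. The value $y^0$ is
obtained from $y^{t_r}$ by applying $t_r$ maps from a fixed finite set of
smooth maps. Hence $\|y^0\|_r\leq C_r'$, uniformly in $N$ and in the
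other coordinates. This holds for every $r$, so the claim follows by the
Arzel\`a--Ascoli theorem.

{\bf Step 2:} By Step 1, $H$ is Lipschitz, and all its pure partial
derivatives $\partial_\nu^{\,r}H$ in the $dn$ real coordinates are
bounded. The operator $\sum_\nu\partial_\nu^{2r}$ is elliptic, so $H$
belongs locally to the Sobolev space of order $2r$, for every
$r$.\footnote{This is the usual way of passing from separate to joint
smoothness; compare \cite{LMM}.} Thus $H$ is smooth.

If $x$ has only one nonzero coordinate, a reduction on a system avoiding
it consists of identity moves, and $H(x)=x$. Therefore $DH(0)=1$.
\end{proof}

By Propositions \ref{limit} and \ref{smooth}, $H$ is a germ of a
diffeomorphism which conjugates $\rho$ to $\Phi$ on a set of generators.
This proves Proposition \ref{prop-conj}, and with it Theorem \ref{main}.

\begin{remark}\label{necessary}
Theorem A is false for $d=n+2$. Let $\mathfrak h$ be the nonabelian Lie
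algebra of dimension $2$, and let $V=\mathfrak h\oplus\R^n$. Write a
point of $V^n$ as $(x,A)$, where $x\in\mathfrak h^n$ and $A$ is an
$n\times n$ matrix. The function $\varphi(A)=\exp(-1/(\det A)^2)$,
extended by zero, is smooth, flat at $0$ and invariant under $GL(n,\Z)$.
Let $\Aut(F_n)$ act linearly on $A$, and on $x$ by the untwisted action
for the bracket $\varphi(A)[\,,\,]$. This is a standard action with a
linear Taylor series. It does not factor through $GL(n,\Z)$, so it is not
even topologically linearizable.
\end{remark}

\end{document}
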